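\documentclass[12pt]{article}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{cite}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\Proof}{\noindent{\bf Proof.}\quad }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\adj}{\sim}
\newcommand{\gen}[1]{\langle #1 \rangle}

\title{The unique coclique extension property for Moufang buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every Moufang building of spherical type and every type of object
we determine whether the Kneser graph has the unique coclique extension
property. Apart from the points of polar spaces and certain flags in
projective spaces, the property holds precisely for the types of
minuscule weights and of short roots. This extends the sufficient
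conditions of Brouwer, Draisma and G\"uven to a complete classification.
\end{abstract}

\section{Introduction}
Erd\H{o}s-Ko-Rado problems in buildings ask for large sets of flags
no two of which are in general position, cf.~\cite{bbg,heering}.
Brouwer, Draisma and G\"uven \cite{bdg} observed that for many types
a maximal set of this kind in an apartment determines one in the whole
building. Here we find all types for which this happens.

Let $\Delta$ be a thick spherical building and $J$ a nonempty set of
nodes of its diagram, labelled as in \cite{bourbaki}. In the {\em Kneser
graph} $\Gamma$ two objects (flags) of type $J$ are joined if they
can be extended to opposite chambers. Let $\Sigma$ be the subgraph
induced on an apartment. The pair $(\Gamma,\Sigma)$ has the {\em unique
coclique extension property} if each maximal coclique of $\Sigma$ lies
in only one maximal coclique of $\Gamma$.

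The main theorem of \cite{bdg} gives this property for the buildings of
Chevalley groups in the cases $A_{n,i}$, $A_{n,\{1,n\}}$, $B_{n,1}$,
$B_{n,n}$, $C_{n,1}$, $D_{n,1}$, $D_{n,2}$, $D_{n,n}$, $E_{6,1}$,
$E_{6,2}$, $E_{7,1}$, $E_{7,7}$, $E_{8,8}$, $G_{2,1}$. That paper also
allows division rings in type $A_n$, covers (ii) and (iii) below, and gives
nonexamples of types $A_{n-1,\{i,n-i\}}$, $B_{3,2}$, $C_{3,3}$,
$D_{4,\{3,4\}}$ and $D_{n,3}$, all but the first under restrictions on the
characteristic.

We consider all irreducible Moufang buildings of rank at least 2.
These include all thick irreducible spherical buildings of rank at least
3, and the buildings of all simple algebraic groups of relative rank at
least 2, cf.~\cite{tits,tw}. Let $\Phi$ be a reduced crystallographic root
system whose Weyl group is the Coxeter group $W$ of $\Delta$, so that
$\Phi$ indexes the root groups $U_\alpha$. We say that $\Phi$ {\em grades}
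$\Delta$ (cf.~\cite{wiedemann}) if
$$[U_\alpha,U_\beta] \le \gen{U_{i\alpha+j\beta} \mid
i,j \mbox{ positive integers},\ i\alpha+j\beta \in \Phi}$$
for all $\beta \ne \pm\alpha$. A building can be graded both by $\Phi$
and by its dual. The {\em type} of a vector is the set of nodes $j$ for
which its dominant $W$-conjugate is not perpendicular to the simple root
$\alpha_j$. In a simply laced system all roots count as short.

\begin{Theorem}\label{thm:Main}
Let $\Delta$ be an irreducible Moufang spherical building of rank
$n \ge 2$. The Kneser graph of type $J$ has the unique coclique extension
property if and only if at least one of the following holds.

(i) For some root system $\Phi$ that grades $\Delta$, the set $J$ is the
type of a minuscule weight or of a short root of $\Phi$.

(ii) The diagram is $A_n$, and $\max J \le (n+1)/2$ or
$\min J \ge (n+1)/2$.

(iii) The objects of type $J$ are the points of a polar space. (This
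includes both the points and the lines of a generalized quadrangle.)
\end{Theorem}

\begin{Corollary}\label{cor:Chevalley}
For the building of a Chevalley group over a field of characteristic
$p \ge 0$, the property holds for precisely the following sets $J$.
\begin{center}\rm
\begin{tabular}{lll}
diagram & for every $p$ & in addition \\ \hline
$A_n$ & $\{1,n\}$ and the sets in (ii) & \\
$B_n$ $(n \ge 3)$ & $\{1\},\{n\}$ & $\{2\}$ if $p=2$ \\
$C_n$ $(n \ge 2)$ & $\{1\},\{2\}$ & $\{n\}$ if $p=2$ \\
$D_n$ $(n \ge 4)$ & $\{1\},\{2\},\{n-1\},\{n\}$ & \\
$E_6$ & $\{1\},\{2\},\{6\}$ & \\
$E_7$ & $\{1\},\{7\}$ & \\
$E_8$ & $\{8\}$ & \\
$F_4$ & $\{4\}$ & $\{1\}$ if $p=2$ \\
$G_2$ & $\{1\}$ & $\{2\}$ if $p=3$
\end{tabular}
\end{center}
\end{Corollary}

The bilinear maps used in \cite{bdg} are not available in this generality,
and we work with retractions and root groups instead. After recalling the
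latter in \S\ref{sec:Roots}, we attach in \S\ref{sec:Support} to each
vertex of $\Gamma$ a subset of $\Sigma$, its support, and restate the
property in terms of supports. In \S\ref{sec:Span} we set up an induction
on the size of the support. The `if' part of the theorem follows in
\S\S\ref{sec:Minuscule}, \ref{sec:Short}, and the `only if' part in
\S\ref{sec:Non}. Reducible buildings are settled in \S\ref{sec:Red}.
The only thick spherical buildings that we do not treat are those with a
factor that is a non-Moufang generalized polygon.

\section{Root groups}\label{sec:Roots}
Until \S\ref{sec:Red}, let $\Delta$ be as in Theorem \ref{thm:Main}.
For the general theory see \cite{ab}. Identify the apartment with the
Euclidean space $E$ on which $W$ acts as a reflection group; chambers are
closed cones. Choose roots $\alpha$ normal to the walls in a $W$-invariant
way, and let $s_\alpha$ be the corresponding reflections. A nontrivial
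element of $U_\alpha$ fixes $\xi \in E$ if and only if
$(\alpha,\xi) \ge 0$. For $\beta \ne \pm\alpha$ the group
$[U_\alpha,U_\beta]$ lies in the product of the root groups strictly
between $\alpha$ and $\beta$. Let $G$ be generated by all root groups,
and put
$$G_\alpha = \gen{U_\alpha,U_{-\alpha}}, \quad
L_\xi = \gen{U_\alpha \mid (\alpha,\xi)=0}, \quad
Q_\xi = \gen{U_\alpha \mid (\alpha,\xi)>0}.$$
Some element of $G_\alpha$ induces $s_\alpha$ on $E$. The group $L_\xi$
fixes $\pm\xi$ and normalizes $Q_\xi$, and $Q_\xi L_\xi$ is transitive on
the apartments containing $\xi$. By the Bruhat decomposition of the Levi
subgroup, any two elements of $L_\xi E$ lie in $lE$ for some
$l \in L_\xi$.

By Tits and Weiss \cite[Chapters 16, 17]{tw}, a Moufang $m$-gon has
$m \in \{3,4,6,8\}$. Number its root groups $U_1,\ldots,U_{2m}$ cyclically.
We need the following facts.

\medskip\noindent
{\em Triangles} \cite[(16.1)]{tw}. The groups $U_i$ and $U_{i+2}$ do not
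commute.

\medskip\noindent
{\em Hexagons} \cite[(16.8)]{tw}. The odd and the even root groups are
parametrized by a hexagonal system $\mathcal J$ and by its ground field
$F$, respectively. Root groups of perpendicular roots commute,
$[U_2,U_4]=1$, and
\begin{gather*}
[x_1(a),x_3(b)] = x_2(T(a,b)), \qquad [x_2(t),x_6(u)] = x_4(tu),\\
[x_1(a),x_5(b)] = x_2(-T(a^\#,b))\,x_3(a \times b)\,x_4(T(a,b^\#)).
\end{gather*}

\noindent
{\em Octagons} \cite[(16.9)]{tw}. For each $i$ some nontrivial element of
$U_i$ commutes with $U_{i+2}$. Indeed, $[U_1,U_3]=1$. The group $U_2$ has
elements of order 4, and their squares commute with $U_4$, since
$[U_2,U_4] \le U_3$ and $U_3$ has exponent 2 and centralizes $U_2$.

\medskip
It follows that a simply laced building is always graded, and that a root
system with two root lengths grades $\Delta$ if and only if
\begin{equation}\label{eq:graded}
\parbox{0.85\textwidth}{$U_\alpha$ and $U_\gamma$ commute whenever
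$\alpha,\gamma$ are long roots at angle $\pi/2$ in a subsystem $B_2$,
or at angle $\pi/3$ in $G_2$.}
\end{equation}
The building of a Chevalley group is graded by its own root system.
For the dual system the structure constants in \eqref{eq:graded} are
$\pm2$ (for $B_n$, $C_n$, $F_4$) or $\pm3$ (for $G_2$). Thus Corollary
\ref{cor:Chevalley} is a special case of Theorem \ref{thm:Main}.

To illustrate the theorem further: every building of type $F_4$ is graded
in at least one way. The thick polar space of a quadratic form is graded
by $B_n$, whatever the anisotropic kernel. Among the finite buildings with
Coxeter diagram $B_n$, $n \ge 3$, the property holds for the lines
precisely in $W(2n-1,q)$, $H(2n-1,q^2)$ and, for even $q$, $Q(2n,q)$. It
holds for the maximal singular subspaces precisely in $Q(2n,q)$,
$Q^-(2n+1,q)$ and, for even $q$, $W(2n-1,q)$.

\section{The support of an object}\label{sec:Support}
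Regard $\Delta$ as a union of copies of $E$, one for each apartment.
Any two points $x,y$ lie in a common copy, and this defines a
$G$-invariant inner product $(x,y)$. Fix a dominant vector $\lambda$ of
type $J$ and put $\Omega = W\lambda$. The vertex sets of $\Gamma$ and
$\Sigma$ are $G\lambda$ and $\Omega$, and the objects of the opposite type
form $G(-\lambda)$. Objects $x,y$ of these two types are opposite when
$(x,y) = -(\lambda,\lambda)$.

Vectors $u,v \in \Omega$ are adjacent when $u$ and $-v$ lie in a common
chamber, that is, when no root is positive on both $u$ and $v$.
Equivalently, $(u,v)$ is the least inner product that occurs in $\Omega$.
This last description applies to $\Gamma$ as well.
If $\Omega=-\Omega$, then adjacent means opposite.

For a chamber $c$ of $E$ let $\rho_c$ be the retraction onto $E$ with
centre $c$. The {\em support} of a vertex $x$ is
$$M(x) = \{\rho_c(x) \mid c \mbox{ a chamber of } E\} \subseteq \Omega .$$
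This is the Coxeter matroid of $x$, in the sense of Gelfand and Serganova,
see \cite{bgw}. We view $\xi \in E$ also as the function $(\cdot,\xi)$,
and write $M_\xi(x)$ for the subset of $M(x)$ where it is smallest.

\begin{Lemma}\label{lem:support}
(a) The minimum of $\xi$ on $M(x)$ is $(x,\xi)$, and
$M_\xi(x) = \{\rho_c(x) \mid \xi \in c\}$. In particular, the vectors of
a chamber have a common minimizer, and a common maximizer, on $M(x)$.

(b) We have $v \in M(x)$ if and only if $x$ is opposite $-v$, and
$M(x)=\{v\}$ if and only if $x=v$.

(c) The vertex $x$ is adjacent to $w \in \Omega$ if and only if some
element of $M(x)$ is.
\end{Lemma}
\Proof
The map $\rho_c$ preserves norms, does not increase distances, and
preserves distances to points of $c$. So $(\rho_c(x),\xi) \ge (x,\xi)$,
with equality if $\xi \in c$. If $v \in M_\xi(x)$ and $t>0$ is small,
then $v$ is the only minimizer of $\xi - tv$, and this vector lies in a
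chamber containing $\xi$. This proves (a). For (b) and (c) take
$\xi=\pm v$ and $\xi=w$.
\qed

\begin{Proposition}\label{prop:criterion}
The pair $(\Gamma,\Sigma)$ has the unique coclique extension property
if and only if $M(x) \cup M(y)$ contains an edge whenever $x \adj y$.
\end{Proposition}
\Proof
Let $C$ be a maximal coclique of $\Sigma$. By Lemma \ref{lem:support}(c),
$C \cup \{x\}$ is a coclique if and only if $M(x) \subseteq C$. The
extension of $C$ is unique if and only if no two such $x$ are adjacent.
\qed

Call an edge $xy$ of $\Gamma$ {\em hidden} if no edge of $\Sigma$ joins
$M(x)$ to $M(y)$. Thus the property fails precisely when there is a hidden
edge $xy$ for which $M(x)$ and $M(y)$ are cocliques.

\begin{Lemma}\label{lem:levi}
(a) The orbit $Q_\xi x$ contains a vertex $x_\xi \in L_\xi\Omega$.
For $l \in L_\xi$ we have $M(lx_\xi) = M_\xi(lx)$, and $\xi$ has the same
minimum and maximum on $M(lx)$ as on $M(x)$.

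(b) If $\xi$ is constant on $M(x)$, then $x \in L_\xi\Omega$.

(c) If $v \in \Omega$, $(v,\alpha)<0$ and $1 \ne a \in U_\alpha$, then
$M(av) = \{v,s_\alpha v\}$. Conversely, if $M(x)=\{v,v'\}$ with
$v \ne v'$, then $v'=s_\alpha v$ and $x \in G_\alpha v$ for some root
$\alpha$.
\end{Lemma}
\Proof
(a) Some apartment contains $x$ and $\xi$, so $x_\xi$ exists. The minimum
$(x,\xi)$ and the maximum $-(x,-\xi)$ are $L_\xi$-invariant. In particular
$\xi$ is constant on $M(lx_\xi)$. Since $lx_\xi \in Q_\xi lx$, and $Q_\xi$
fixes all chambers of $E$ that contain $\xi$, we have
$M_\xi(lx)=M_\xi(lx_\xi)=M(lx_\xi)$.

(b) Choose $l \in L_\xi$ with $lx_\xi=v \in \Omega$. Then
$M(lx)=M_\xi(lx)=\{v\}$.

(c) The group $G_\alpha$ fixes $\alpha^\perp$ pointwise, so vertices of
$G_\alpha v$ have their support in $\{v,s_\alpha v\}$. As $a$ fixes a
chamber of $E$, we have $v \in M(av)$, and $av \ne v$ gives the first
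claim. For the converse, take adjacent chambers $c,c'$ with $\rho_c(x)=v$
and $\rho_{c'}(x)=v'$, and let $\xi$ be interior to their common panel,
which lies in $\alpha^\perp$, say. Then $(v,\xi)=(x,\xi)=(v',\xi)$ and
$L_\xi=G_\alpha$. Now use (b).
\qed

\section{The span lemma}\label{sec:Span}
For a set $A$ of vertices of $\Gamma$, let its {\em span} $\gen{A}$
consist of the vertices $x$ such that each object opposite $x$ is opposite
some member of $A$. This is a closure operator that commutes with $G$.
Call $x$ {\em tame} if $x \in \gen{M(x)}$. The next lemma takes the place
of the coclique extension lemma of \cite{bdg}.

\begin{Lemma}\label{lem:tame}
A tame vertex is not on a hidden edge.
\end{Lemma}
\Proof
Let $x$ be tame and $x \adj y$. Some chamber on $y$ contains an object
$y'$ opposite $x$. Then $y'$ is opposite some $v \in M(x)$, so that
$v \adj y$. Now $v$ has a neighbour in $M(y)$ by Lemma
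\ref{lem:support}(c).
\qed

In the rest of this section $\Phi$ grades $\Delta$, and $\Omega$ is the
orbit of a minuscule weight or the set of short roots. Thus
$(v,\beta^\vee) \in \{0,\pm1\}$ for $v \in \Omega$ and roots
$\beta \ne \pm v$, where $\beta^\vee=2\beta/(\beta,\beta)$.

The sets $G_\alpha v$ below are lines, hyperbolic lines, or the ideal lines
of a hexagon studied by Ronan \cite{ronan}. Their behaviour with respect to
opposition is known in many cases, cf.~\cite{kvm,bvm}. We give a proof
that covers all cases needed.

\begin{Lemma}\label{lem:line}
If $v \in \Omega$ and $\alpha \ne \pm v$ is a root, then
$G_\alpha v \subseteq \gen{v,s_\alpha v}$.
\end{Lemma}
\Proof
If $v \perp \alpha$, then $G_\alpha$ fixes $v$. So we may assume that
$v':=s_\alpha v=v+\alpha$. Suppose that $y$ is opposite
$z \in G_\alpha v$, but opposite neither $v$ nor $v'$. Put $m=(v+v')/2$,
so that $G_\alpha \le L_m$.

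First assume that $\alpha$ is not a long root of $G_2$. A root $\beta$
with $(\beta,v)<0<(\beta,m)$ would satisfy $(v',\beta^\vee)=2$ and
$(v,\beta^\vee)=-1$, whence $\beta=v'$ and $(\alpha,\alpha)=3(v,v)$.
So there is no such root, and $Q_m$ fixes $v$. Being normalized by
$G_\alpha$, it fixes $G_\alpha v$ pointwise. We may therefore replace $y$
by $y_m$. Now $y$ and $z$ are opposite in an apartment $lE$ with
$l \in L_m$, so $m$ has the constant value $-(z,m)=-(m,m)$ on $M(y)$.

Let $u \in -M(y)$. Then $u \in \Omega \setminus \{v,v'\}$ and
$(u,m)=(m,m)$. If $(u,\alpha)>0$, then
$(u,v') \ge (m,m)+\frac14(\alpha,\alpha)=(v',v')$, which forces $u=v'$.
Likewise $(u,\alpha)<0$ forces $u=v$. So $\alpha$ vanishes on $M(y)$.
Let $\xi$ be a generic linear combination of $m$ and $\alpha$. By Lemma
\ref{lem:levi}(b), $y \in L_\xi w$ for some $w \in -\Omega$ with
$w \perp \alpha$. The roots $\beta$ of $L_\xi$ are perpendicular to
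$\alpha$ and $v$. If $i\alpha+j\beta$ is a root for nonzero integers $i,j$,
then, comparing lengths, $\alpha$ and $\beta$ are short and $|i|=|j|=1$.
But then $(v,(i\alpha+j\beta)^\vee)=\pm\frac12$, which is impossible.
By the grading, $G_\alpha$ commutes with $L_\xi$. So $G_\alpha$ fixes $y$,
and $y$ is opposite $v$, a contradiction.

Now let $\alpha$ be a long root of $G_2$. Put $p=v+v'$, so that
$\Omega=\{\pm p,\pm v,\pm v'\}$ and $z$ is at angle $\pi/3$ from $p$.
If $y$ is not opposite $p$, then $M(y) \subseteq \{p,v,v'\}$. Then $y$ is
at angle at most $\pi/3$ from $p$, and is not opposite $z$. Hence $y$ is
opposite $p$, and $qy=-p$ for some $q \in Q_p$. Write $q=b'bh$ with
$b' \in U_{v'}$, $b \in U_v$ and $h \in N:=U_{p+v}U_pU_{p+v'}$. The group
$N$ fixes $v$, and by the grading it is normalized by $G_\alpha$, so it
fixes $G_\alpha v$ pointwise. Since $qv=b'v$ is not opposite $-p$, while
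$s_{v'}v=p$, Lemma \ref{lem:levi}(c) gives $b'=1$. Similarly $qv'=bv'$
gives $b=1$. But then $z=qz$ is opposite $-p$, which it is not.
\qed

\begin{Lemma}\label{lem:span}
Let $M=M(x)$, and suppose that all vertices whose support is a proper
subset of $M$ are tame. Then $x$ is tame in each of the following cases.

(a) Some $\xi \in E$ takes exactly two values on $M$, and on $\Omega$ it
takes no value strictly between these. If $\Omega$ consists of roots, we
require one of the two values to be $0$.

(b) $\Omega$ consists of roots, $s_\alpha M=M$ for a root
$\alpha \notin \Omega$, and for some $\xi \perp \alpha$ no element of
$M_\xi(x)$ is perpendicular to $\alpha$.
\end{Lemma}
\Proof
(a) Choose $l \in L_\xi$ such that $v=lx_\xi$ and $v'=lx_{-\xi}$ both lie
in $\Omega$. By Lemma \ref{lem:levi}(a), $M(lx)=\{v,v'\}$. These are not
opposite roots, so $lx \in \gen{v,v'}$ by Lemmas \ref{lem:levi}(c) and
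\ref{lem:line}. Hence $x \in \gen{x_\xi,x_{-\xi}}$. The supports of
$x_{\pm\xi}$ are proper subsets of $M$, so $x \in \gen{M}$.

(b) By Lemma \ref{lem:line}, $G_\alpha$ preserves $\gen{M}$. If
$w \in \Omega \setminus M$, then $x$ is opposite neither $-w$ nor
$-s_\alpha w$, hence opposite no element of $G_\alpha(-w)$. Thus
$M(gx) \subseteq M$ for all $g \in G_\alpha$. A small perturbation of $\xi$
in $\alpha^\perp$ can only shrink $M_\xi(x)$, so we may assume
$L_\xi=G_\alpha$. Choose $g \in G_\alpha$ with $gx_\xi \in \Omega$.
Then $\xi$ has the same minimum on $M(gx)$ and on $M$. It is attained once
on $M(gx)$, and, by $s_\alpha$-invariance, at least twice on $M$.
So $M(gx) \ne M$ and $gx$ is tame. Hence $gx \in \gen{M}$, and
$x \in \gen{M}$.
\qed

\section{Minuscule weights}\label{sec:Minuscule}
For Chevalley groups the following is essentially contained in
\cite[\S8]{bdg}. The related question when an apartment generates a
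point-line geometry was studied in \cite{blok,cs}.

\begin{Proposition}\label{prop:minuscule}
If $\lambda$ is a minuscule weight of a root system that grades $\Delta$,
then every vertex of $\Gamma$ is tame.
\end{Proposition}
\Proof
For a classical root system use the standard coordinates. For $A_n$ and
for the spin weights of $B_n$ and $D_n$, each coordinate takes only two
values on $\Omega$. In the other cases $\Omega=\{\pm e_i\}$, and each
vector $(\pm1,\ldots,\pm1)$ takes only two values on $\Omega$. These
functions separate the elements of $\Omega$, so Lemma \ref{lem:span}(a)
applies whenever $|M(x)|>1$, and we are done by induction.

For $E_6$ and $E_7$ the building belongs to a Chevalley group \cite{tits}.
Let $(e_v)_{v \in \Omega}$ be a weight basis of the minuscule module, with
dual basis $(f_v)$. Represent $g\lambda$ by $ge_\lambda$ and $g(-\lambda)$
by $gf_\lambda$, up to scalars. Two objects are opposite precisely when
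their pairing is nonzero, because this is so in the apartment. Hence $x$
is a linear combination of the $e_v$ with $v \in M(x)$, and is tame.
\qed

So in the minuscule case there are no hidden edges, and the unique coclique
extension property holds. The same follows in case (ii) of Theorem
\ref{thm:Main}, as in \cite[\S11]{bdg}. Up to duality
$j=\max J \le (n+1)/2$. Two flags are then adjacent exactly when their
members of type $j$ are, and passing to that member commutes with
retractions.

Case (iii) is \cite[\S6]{bdg}: a point collinear with all points of a
maximal coclique of $\Sigma$ lies in the maximal singular subspace that
they generate.

\section{Short roots}\label{sec:Short}
Let $\Phi$ grade $\Delta$, and let $\Omega$ be its set of short roots.
For $\Phi=B_n$ $(n \ge 2)$ we are in case (iii). Buildings of type $A_n$
$(n \ge 3)$ come from division rings and those of types $D_n$, $E_n$ from
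Chevalley groups \cite{tits}, and for these the property was proved in
\cite[\S\S5, 9]{bdg}. The other cases follow from Proposition
\ref{prop:criterion}, Lemma \ref{lem:tame} and the next result.

\begin{Proposition}\label{prop:short}
Let $\Phi$ be one of $A_2$, $G_2$, $C_n$ $(n \ge 3)$, $F_4$. If $M(x)$
contains no two opposite vectors, then $x$ is tame.
\end{Proposition}
\Proof
Use induction on the size of $M=M(x)$. By Lemmas \ref{lem:levi}(c) and
\ref{lem:line} we may assume $|M| \ge 3$.

For $A_2$ and $G_2$ we then have $M=\{v,v',\xi\}$, where $v,v'$ make an
angle $2\pi/3$ and $\xi=\pm(v+v')$. So $M_\xi(x)=\{v,v'\}$. For $A_2$ this
contradicts Lemma \ref{lem:support}(a), since $\xi$ is interior to a
chamber. For $G_2$ apply Lemma \ref{lem:span}(b) with $\alpha=v-v'$.

For $C_n$, and for $F_4$ with $n=4$, write $e_{-s}=-e_s$ and
$\Omega=\{e_s+e_t \mid s \ne \pm t\}$. The long roots are the vectors
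$2\theta$ with $\theta=e_s$ or, for $F_4$ only,
$\theta=\frac12(\pm1,\pm1,\pm1,\pm1)$. Put
$O_\theta=\{v \in \Omega \mid (v,\theta)=1\}$.
Suppose that $M$ meets $O_\theta$ but not $O_{-\theta}$. By $W$-symmetry
let $\theta=e_1$. Either $e_1$ takes exactly the values $0,1$ on $M$, or
$M \subseteq O_{e_1}$ and a suitable vector $\frac12(1,\pm1,\ldots,\pm1)$
does. These vectors are integral on $\Omega$, so Lemma \ref{lem:span}(a)
applies. From now on we assume that $M$ meets $O_{-\theta}$ whenever it
meets $O_\theta$.

\medskip\noindent
{\bf Case 1:} {\em $\Phi=C_n$, or $\Phi=F_4$ and $M$ misses some
$O_\theta$.}
For $F_4$ we may take $\theta=e_4$, so that $M \perp e_4$. View $M$ as a
graph without isolated vertices, with an edge $\{s,t\}$ for each
$e_s+e_t \in M$. Its vertex set is closed under $s \mapsto -s$.

If $\{s,t\}$ is an edge and $r \ne \pm s,\pm t$ is a vertex, then
$\{r,s\}$ or $\{r,t\}$ is an edge. Indeed, $e_r$ and $e_r+e_s+e_t$ lie in
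a common chamber. (For $F_4$, first add a large multiple of $e_4$ to both;
this does not change their values on $M$.) So one element of $M$
attains both maxima, which are 1 and 2.

Now let $\{s,t\}$ and $\{-s,r\}$ be edges. Then $r \ne -t$, and neither
$\{s,-r\}$ nor $\{-s,-t\}$ is an edge. If $r \ne t$, the rule just proved
gives edges $\{-r,t\}$ and $\{-t,r\}$, and these are opposite. So $r=t$.
This shows both that every vertex has only one neighbour, and that $t$
has the two neighbours $\pm s$. Hence this case does not occur.

\medskip\noindent
{\bf Case 2:} {\em $\Phi=F_4$ and $M$ meets every $O_\theta$.}
Here $\Omega$ is the vertex set of the 24-cell, the $O_\theta$ are its
octahedral facets, and the chambers are the cones over the maximal
simplices of its barycentric subdivision. In this case `neighbour' refers
to the edges of the 24-cell. If $pq$ is an edge of a facet $O$, then by
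Lemma \ref{lem:support}(a) both $p$ and $p+q$ attain their maximum over $M$
in $M \cap O$. The neighbours of $p$ form a cube $K_p$. We claim that for
$p \in \Omega \setminus M$:

\smallskip
(A) $M$ meets each of the six faces of $K_p$;

(B) no $q \in K_p \setminus M$ has exactly one neighbour in $K_p \cap M$.

\smallskip\noindent
Each of the six facets on $p$ consists of $p$, a face of $K_p$, and one of
the six elements of $\Omega \cap p^\perp$. The latter form three opposite
pairs and are not all in $M$. So the maximum of $p$ on $M$ is 1, and (A)
follows. For (B), suppose that of the three common neighbours of $p$ and
$q$ only $r$ is in $M$. Then $(r,p+q)=2$, while $p+q$ is at most 1 on
$M \cap O$, where $O$ is the facet containing $p$, $q$ and the other two
common neighbours. This is a contradiction.

Two vertices of a cube meet all faces only if they are antipodal, and this
violates (B). So each $p \notin M$ has at least three neighbours in $M$.
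Hence $3(24-|M|) \le 8|M|$, and $|M| \ge 7$. Now $\Omega$ is the union of
three cross polytopes, permuted transitively by $W$, and one of them
contains at least three elements of $M$. After rescaling we can therefore
choose new coordinates with
$$\Omega=\{\pm e_1,\ldots,\pm e_4\} \cup
\{\tfrac12(\pm1,\pm1,\pm1,\pm1)\}, \qquad e_2,e_3,e_4 \in M, \quad
-e_1 \notin M.$$
For $I \subseteq \{1,2,3,4\}$ let $[I]$ be the vector with entry $\frac12$
on $I$ and $-\frac12$ elsewhere. Its neighbours are the $e_i$ with
$i \in I$, the $-e_i$ with $i \notin I$, and the $[I']$ where $I'$ differs
from $I$ in one element. No $-e_i$ is in $M$, so (B) with $p=[h]$ and
$q=[hl]$ gives:

\smallskip
(C) if $e_h \in M$ and $[h] \notin M$, then $[hl] \in M$ for all
$l \ne h$.

\smallskip\noindent
Put $X=\{e_i,[i],[1i] \mid i=2,3,4\}$ and
$Z=\{\pm e_1,\pm[1],\pm[\emptyset]\}$, so that $\Omega$ is the disjoint
union of $X$, $-X$ and $Z$. We show that {\em $M$ is contained in
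$X \cup Z$ and is invariant under permutations of the indices $2,3,4$}.
This is clear if $X \subseteq M$.

Suppose $e_1 \notin M$. Then our assumptions are preserved by
$e_1 \mapsto -e_1$, and (C) has a mirror image: if $[1i] \notin M$, then
$[i],[1ij],[1ik] \in M$, where $\{i,j,k\}=\{2,3,4\}$. If $[2] \notin M$,
then $[23],[24] \in M$, so $[14],[13] \notin M$, so $[4],[123] \in M$.
But these two are opposite. Hence $[2] \in M$, and by symmetry
$X \subseteq M$.

Suppose $e_1 \in M$. Now we may permute all four indices. If some $[h]$,
say $[1]$, is not in $M$, then $[12],[13],[14] \in M$. So
$[34],[24],[23] \notin M$, and (C) gives $[2],[3],[4] \in M$, whence
$X \subseteq M$. If all four $[h]$ are in $M$, then no triple is, and
(B) with $p=[ijk]$ and $q=-e_l$ ($l$ the fourth index) shows that no
triple contains exactly one pair from $M$. Also, no two pairs in $M$ are
disjoint. So either $M$ contains the three pairs on one index, say 1, and
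$X \subseteq M$; or $M$ contains no pair, and
$M \setminus Z=\{e_i,[i] \mid i=2,3,4\}$. This proves the claim.

Finally take $\alpha=e_3-e_4$ and $\xi=2e_2-e_3-e_4$. Then $\xi$ is 0 on
$Z$, is 2 on $e_2,[2],[12]$, and is $-1$ on the other six elements of $X$.
These six include $e_3 \in M$, and none is perpendicular to $\alpha$.
So $x$ is tame by Lemma \ref{lem:span}(b).
\qed

\section{Nonexamples}\label{sec:Non}
We now show that the property fails outside the cases listed in Theorem
\ref{thm:Main}. No grading is assumed. In all our examples each of the two
adjacent vertices is the image of a vertex of $\Sigma$ under a single root
element.

\begin{Lemma}\label{lem:comm}
Let $\beta$ be the only root strictly between the roots $\alpha$ and
$\gamma$, and suppose $[U_\alpha,U_\gamma] \ne 1$. Let $u \adj w$ in
$\Sigma$, put $v=s_\beta w$, and suppose $(u,\gamma) \ge 0$ and
$(v,\alpha) \ge 0 > (v,\beta)$. Then $\Gamma$ has an edge $xy$ with
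$M(x) \subseteq \{u,s_\alpha u\}$ and $M(y) \subseteq \{v,s_\gamma v\}$.
\end{Lemma}
\Proof
Choose $a \in U_\alpha$ and $g \in U_\gamma$ with $ga=agb$, where
$1 \ne b \in U_\beta$. Then $w \in M(bv)$, so $u \adj bv$. Since $g$ fixes
$u$ and $a$ fixes $v$, the element $ag$ maps this edge to the pair $x=au$,
$y=gv$.
\qed

Let $\lambda^*$ be the dominant vector in $-\Omega$, and $J^*$ its type.

\begin{Lemma}\label{lem:A2}
Let $\delta,\varepsilon$ be roots at angle $2\pi/3$ in a plane of type
$A_2$, both positive on $\lambda$ and on $\lambda^*$. Then $\Gamma$ has a
hidden edge. The unique coclique extension property fails unless $J$ is
the type of $\delta$.
\end{Lemma}
\Proof
Apply Lemma \ref{lem:comm} with $u=\lambda$, $w=-\lambda^*$,
$\gamma=\delta$, $\beta=-\varepsilon$ and $\alpha=\beta-\gamma$. The roots
of the plane that are positive on the four vectors are
$$\begin{array}{r@{:\ }l@{\qquad}r@{:\ }l}
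u & -\alpha,-\beta,\gamma, & v & \alpha,-\beta,-\gamma,\\
s_\alpha u & \alpha,\beta,-\gamma, & s_\gamma v & -\alpha,\beta,\gamma.
\end{array}$$
Each list on the left meets each list on the right, so the edge is hidden.

If the property holds, then $u \adj s_\alpha u$ or $v \adj s_\gamma v$.
The two cases are alike; assume the first. Then $u$ is perpendicular to
every root in $\alpha^\perp$, since otherwise such a root would be positive
on both $u$ and $s_\alpha u$. If the diagram is not $A_n$, these roots span
$\alpha^\perp$, so $u$ is a multiple of $\alpha$, which is conjugate to
$\delta$. For $A_n$, with $\alpha=e_i-e_j$, all coordinates $u_k$ with
$k \ne i,j$ have the same value $t$. By the table, $u_i,u_j,t$ are distinct.
As neither of $\pm(e_i-e_k)$ is positive on both $u$ and $s_\alpha u$, the
value $t$ lies between $u_i$ and $u_j$. So $J=\{1,n\}$.
\qed

\begin{Lemma}\label{lem:B2}
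Let $\alpha,\gamma$ be perpendicular roots in a plane of type $B_2$ with
$[U_\alpha,U_\gamma] \ne 1$, and let $u \in \Omega$ satisfy
$(u,\alpha)<0=(u,\gamma)$. Then $\Gamma$ has a hidden edge. The unique
coclique extension property fails unless $u$ is a multiple of $\alpha$.
\end{Lemma}
\Proof
Here $-1 \in W$, so adjacent means opposite. Write $u=z-t\alpha$ with $t>0$
and $z \perp \alpha,\gamma$. Lemma \ref{lem:comm} applies with $w=-u$ and
$v=-z-t\gamma$. It gives $M(x) \subseteq \{z \pm t\alpha\}$ and
$M(y) \subseteq \{-z \pm t\gamma\}$. So the edge is hidden, and both
supports are cocliques if $z \ne 0$.
\qed

\begin{Proposition}
If $n \ge 3$ and the unique coclique extension property holds, then $J$ is
as in Theorem \ref{thm:Main}.
\end{Proposition}
\Proof
Let the diagram be simply laced, and suppose that $J$ is neither minuscule
nor as in (ii). By Lemma \ref{lem:A2} it suffices to find positive roots
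$\delta,\varepsilon$ whose sum is a root, each involving a simple root from
$J$ and one from $J^*$.

For $A_n$ we have $\min J<(n+1)/2<\max J$, and the same holds for $J^*$.
Take $\delta=\alpha_1+\cdots+\alpha_k$ and
$\varepsilon=\alpha_{k+1}+\cdots+\alpha_n$ with $k=\lfloor n/2 \rfloor$.

For $D_n$ and $E_n$, suppose first that some $j \in J \cap J^*$ has
coefficient at least 2 in the highest root. A root of least height in which
$\alpha_j$ has coefficient 2 is of the form $\alpha_j+\varepsilon$ for a
root $\varepsilon$, and we take $\delta=\alpha_j$. The following cases
remain.
\begin{center}
\begin{tabular}{llll}
 & $J$ & $\delta$ & $\varepsilon$ \\ \hline
$D_n$ & contains 1, meets $\{n-1,n\}$ & $\alpha_1$ &
  $\alpha_2+\cdots+\alpha_n$ \\
$D_n$ & $\{n-1,n\}$ & $\alpha_n$ & $\alpha_{n-2}+\alpha_{n-1}$ \\
$E_6$ & $\{1,6\}$ & $\alpha_1$ & $\alpha_3+\cdots+\alpha_6$ \\
$E_6$ & meets $\{3,5\}$ & $\alpha_3+\alpha_4+\alpha_5$ &
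  $\alpha_4+\sum_{i=1}^6\alpha_i$
\end{tabular}
\end{center}

For the Coxeter diagrams $B_n$ and $F_4$ use the coordinates of
\cite{bourbaki}, and take $\delta=e_1-e_n$ and $\varepsilon=e_2+e_n$.
Both are positive on $\lambda=\lambda^*$, except if $J=\{1\}$ or $\{n\}$
for $B_n$, or $J=\{4\}$ for $F_4$. By Lemma \ref{lem:A2} we are left with
$J=\{1\},\{2\},\{n\}$ for $B_n$, and $J=\{1\},\{4\}$ for $F_4$.
Type $B_{n,1}$ is case (iii).

For $B_{n,n}$ apply Lemma \ref{lem:B2} with $\alpha=e_1+e_2$,
$\gamma=e_1-e_2$ and $u=-\frac12(1,\ldots,1)$. It shows that
$[U_\alpha,U_\gamma]=1$. As $W$ is transitive on the pairs in
\eqref{eq:graded}, the root system $B_n$ grades $\Delta$, and $J$ is the
type of its minuscule weight.

For $B_{n,2}$, $F_{4,1}$ and $F_{4,4}$ we can choose coordinates with
$\Omega=\{\pm e_i \pm e_j\}$. Apply Lemma \ref{lem:B2} with $\alpha=2e_1$,
$\gamma=2e_2$ and $u=e_3-e_1$. In the same way it shows that $\Delta$ is
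graded by the root system $C_n$ or $F_4$ that has $\Omega$ as its set of
short roots.
\qed

\begin{Proposition}
If $\Delta$ is a Moufang $m$-gon and the unique coclique extension
property holds, then $J$ is as in Theorem \ref{thm:Main}.
\end{Proposition}
\Proof
For $m=3$ all three types are listed, so let $m \ge 4$. Number the points
and lines of the apartment cyclically modulo $2m$. Let $k \in \{1,2\}$, and
suppose that $a$ and $g$ are commuting nontrivial root elements, belonging
to the half-apartments $0,\ldots,m$ and $-k,\ldots,m-k$, respectively.
Put $x_i=a(-k-i)$ and $y_i=g(m+i)$ for $i=0,1$. Then $x_0=ag(-k)$ and
$y_0=ag(-m)$, so
$$x_1,\ x_0,\ ag(-k-1),\ \ldots,\ ag(-m+1),\ y_0,\ y_1$$
is a walk of length $m-k+2$ in the incidence graph. It does not backtrack,
since $g$ moves $-k-1$ and $a$ moves $m+1$. Hence elements $m$ steps apart
on this walk are opposite.

For $k=1$ the two root groups always commute. The chambers $\{x_0,x_1\}$
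and $\{y_0,y_1\}$ are opposite. If we name chambers by their midpoints,
their supports are $\{\pm\frac32\}$ and $\{m+\frac12,m-\frac52\}$. For
$m \ge 4$ no two of these four are opposite. So the property fails for
chambers, which finishes the case $m=4$.

For $m=8$ we can take $k=2$, whatever the type of the element numbered 0,
by \S\ref{sec:Roots}. Then $x_1$ and $y_1$ are opposite, with supports
$\{3,-3\}$ and $\{3,9\}$. So the property also fails for the points and for
the lines.

For $m=6$ and $|J|=1$, we may take for $\Omega$ one of the two orbits of
roots. Let $\beta \in \Omega$ have polar angle 0, and let $\alpha,\gamma$
be the roots at angles $-\pi/6,\pi/6$. If $[U_\alpha,U_\gamma] \ne 1$, then
Lemma \ref{lem:comm} applies with $u,v$ at angles $2\pi/3,-2\pi/3$. It
gives an edge with both supports in the coclique $\{u,v,\beta\}$, and the
property fails. Otherwise, by \eqref{eq:graded}, $\Delta$ is graded by the
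root system in which $\Omega$ is short.
\qed

This completes the proof of Theorem \ref{thm:Main}.

\section{Reducible buildings}\label{sec:Red}
Factors of $\Delta$ that contain no node of $J$ do not affect $\Gamma$, and
in rank 1 the graph is complete and the property is trivial. So the
following result covers what is left.

\begin{Theorem}
Let $\Delta$ have irreducible factors $\Delta_1,\ldots,\Delta_r$, where
$r \ge 2$, each Moufang or of rank $1$, and let $J$ meet the diagram of
$\Delta_i$ in $J_i \ne \emptyset$. The unique coclique extension property
holds if and only if for every $i$ one of the following is true.

(a) $\Delta_i$ has rank $1$, or $J_i$ is the type of a minuscule weight of
a root system that grades $\Delta_i$.

(b) $(\Delta_i,J_i)$ is as in Theorem \ref{thm:Main}(ii).

(c) $\Delta_i$ belongs to a Chevalley group $G_2(F)$ with
${\rm char}~F=2$, and $J_i=\{1\}$.
\end{Theorem}
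\Proof
Vertices are adjacent when all their components are, and
$M(x)=\prod M(x_i)$. If no factor has a hidden edge, then $\Gamma$ has none.
If one factor has a hidden edge, complete it by edges of the apartments of
the other factors. This gives a hidden edge of $\Gamma$ whose two supports
are cocliques. So we must show that an irreducible Kneser graph has no
hidden edge precisely in the cases (a)--(c).

Rank 1 is clear, and the rest of (a) and (b) was done in
\S\ref{sec:Minuscule}. In case (c) the pair $(\Gamma,\Sigma)$ is that of
the points of the polar space $B_3(F)$, see \cite[\S6]{bdg}. This pair
determines the supports by Lemma \ref{lem:support}(b), and the polar space
is graded by $C_3$, so we are back in (a).

Conversely, suppose that there is no hidden edge. Then $J$ occurs in
Theorem \ref{thm:Main}. In case (iii), with $\Omega=\{\pm e_i\}$ and
Coxeter diagram $B_n$, Lemma \ref{lem:B2} shows that $C_n$ grades
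the building, so $J$ is minuscule. In a root system of rank at least 2
other than $B_n$ and $G_2$, the dominant short root is a sum
$\delta+\varepsilon$ as in Lemma \ref{lem:A2}, so its type does not occur.

Only hexagons remain. Let $\beta_j$ be the root of $U_j$, with
$\beta_i \in \Omega$. For $a \in U_i$ and $g \in U_{i+4}$ write
$ga=ag\,b_{i+3}b_{i+2}b_{i+1}$ with $b_j \in U_j$. The element $agb_{i+3}$
maps the pair $-\beta_i$, $b_{i+2}(-\beta_{i+4})$ to the pair
$x=a(-\beta_i)$, $y=g(-\beta_{i+4})$. If $b_{i+2} \ne 1$, then
$\beta_i \in M(b_{i+2}(-\beta_{i+4}))$ by Lemma \ref{lem:levi}(c), so
$x \adj y$. This edge would be hidden, as $M(x) \subseteq \{\pm\beta_i\}$
and $M(y) \subseteq \{\pm\beta_{i+4}\}$. So $b_{i+2}=1$ for all $a,g$.
By the relations in \S\ref{sec:Roots}, $i$ is odd and the product $\times$
vanishes identically. The identities $1 \times 1=2 \cdot 1$ and
$1 \times b=T(b,1)1-b$ of a hexagonal system \cite[Chapter 15]{tw} now give
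${\rm char}~F=2$ and $\mathcal J=F$. This is case (c).
\qed

\end{document}
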